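\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theo}{\hspace*{\parindent}Theorem}
\newtheorem{lemma}{\hspace*{\parindent}Lemma}
\newtheorem{cor}{\hspace*{\parindent}Corollary}
\def\Re{\mathop{\mathrm{Re}}}
\def\Im{\mathop{\mathrm{Im}}}
\def\eps{\varepsilon}
\newcounter{theremark}
\newcommand{\rem}{\par\refstepcounter{theremark}\textbf{Remark \arabic{theremark}.} }

\title{Lower bounds for elementary approximations of elliptic integrals and a quantitative form of Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{center}
\parbox{12cm}{
\small\textbf{Abstract.} We bound from below the error of every
elementary approximation to Legendre's first elliptic integral.
Landen's transformation gives the error $\exp(-2^{cn})$ with $n$
operations, uniformly up to the logarithmic singularity. We prove
that this rate is optimal, up to the value of $c$, among all formulas
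built from arithmetic operations, square roots and a bounded number
of logarithms. If arbitrarily many nested logarithms and real
exponentials are allowed, the error is still at least
$\exp(-2^{Cn^3})$. The constants in the formulas are unrestricted. The
second bound holds for the solutions of any algebraic differential
equation over the integers that has no elementary solutions, apart
from an excluded degenerate family. It covers the error function, the
logarithmic integral and the Bessel function $J_0$. The proofs use
Khovanskii's bound for zeros, monodromy, quantifier elimination and
a procedure for removing rapidly varying exponentials.}
\end{center}

\bigskip

Keywords: \emph{Elliptic integral, elementary approximation, lower
bound, Landen transformation, integration in finite terms, monodromy}

\bigskip

MSC2020: 33E05, 41A25, 12H05, 68Q17.

\bigskip

\paragraph{1. Introduction.}

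We are concerned with the incomplete elliptic integral
\begin{equation}\label{eq:F}
F(\lambda,k)=\int\limits_{0}^{\lambda}\frac{dt}{\sqrt{(1-t^2)(1-k^2t^2)}},\qquad 0<\lambda,k<1,
\end{equation}
and with the complete integral $K(k)=F(1,k)$. Liouville showed that
these functions are not elementary (see \cite{Ritt}). Much work has
therefore gone into elementary approximations, especially near the
logarithmic singularity $\lambda=k=1$.

The leading behaviour at this point goes back to E.L.\,Kaplan
\cite{Kaplan}. Complete expansions with error bounds were obtained by
B.C.\,Carlson and J.L.\,Gustafson \cite{CG} and by J.L.\,L\'opez
\cite{Lopez}. Minimax and Pad\'e approximations were constructed by
W.J.\,Cody \cite{Cody} and Y.L.\,Luke \cite{Luke}. D.\,Karp and
S.M.\,Sitnik \cite{KS} gave two series of elementary functions that
converge geometrically at each point of the unit square and are
asymptotic at the singularity. D.\,Karp and Y.\,Zhang \cite{KZ} did
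the same for the second integral. Landen's transformation converges
faster, doubling the number of correct digits at each step
\cite{Carlson}. All of these are upper bounds in one problem: how
small can the error be made with a given number of elementary
operations? J.M.\,Borwein and P.B.\,Borwein \cite{BB} stressed that
provably optimal methods are unknown for most familiar functions.

To state the problem precisely, call a list $w_1,\ldots,w_n$ a
\emph{program of length $n$} if it begins with the independent
variable (or variables) and each further entry is a complex constant
or one of
\begin{equation}\label{eq:steps}
u+v,\qquad uv,\qquad 1/u,\qquad \sqrt{u},\qquad \ln u,\qquad e^u,
\end{equation}
where $u,v$ are earlier entries and principal values are taken. The
program is \emph{defined} at a point if no argument of a reciprocal,
root or logarithm vanishes there. Its \emph{value} is $g=w_n$. Its
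\emph{frequency} on a set is the supremum of $|\Im u|$ over all steps
$e^u$. Real exponentials, real powers, $\arctan$ and $\arcsin$ take
a few steps each and do not raise the frequency, while $\sin u$
raises it to $\sup|u|$. Some bound on the frequency is necessary,
because without one a program of fixed length can approximate every
continuous function \cite{LR,Yar1}. We impose no bound on the
constants or on the size of the entries.

Let $U$ be a non-empty open subset of the rectangle $0<\lambda<1$,
$1/\sqrt2<k<1$. Denote by $\Delta_n(U)$ the infimum of $\sup_U|F-g|$
over programs of length at most $n$ and frequency at most $\pi$.
Denote by $\Delta_{n,m}(U)$ the infimum over those with no steps $e^u$
and at most $m$ logarithms. The expansions of \cite{KS} are of the
latter type. We prove that for large $n$
\begin{equation}\label{eq:main1}
2^{cn}\leq\ln\frac{1}{\Delta_{n,m}(U)}\leq2^{C(m+1)^3n},\qquad m\geq1,
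\end{equation}
\begin{equation}\label{eq:main2}
2^{cn}\leq\ln\frac{1}{\Delta_{n}(U)}\leq2^{Cn^3},
\end{equation}
with positive constants depending only on $U$. The left-hand
inequalities are classical and the right-hand ones are new. By
(\ref{eq:main1}), for each fixed $m$ the least number of operations
giving the error $\eps$ has the exact order $\ln\ln(1/\eps)$. The bound in
(\ref{eq:main2}) is a special case of Theorem~\ref{th:general}. That
theorem turns the statement that a differential equation has no
elementary solutions into a bound for the distance from its solutions
to all programs of length $n$.

The closest earlier results known to us are the following. The
theorems on integration in finite terms \cite{Ritt}, topological
Galois theory \cite{Kh2} and the non-definability theorems
\cite{Bianconi,JKS} exclude exact representations and give no rates.
D.\,Yarotsky \cite{Yar2} studied which formulas of fixed size can be
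universal, and found the limit functions of some families.
D.\,Grigoriev proved deviation theorems at infinity for functions
computed by circuits \cite{Gr1}, and an inequality of Liouville type
for solutions of linear equations with bounded coefficients
\cite{Gr2}. G.\,Binyamini \cite{Bin} bounds a polynomial from below
along a trajectory of a vector field, by combining a multiplicity
estimate with an arithmetic \L ojasiewicz inequality. There the
trajectory must lie in a ball of known radius, which for us would mean
a bound on all entries of the program. Lemma~\ref{lm:tame} follows
the same pattern, and much of our work goes into removing such
bounds. Two things have to be controlled. Huge constants can cancel,
as in a difference quotient. Also, a function such as
$M^{-1}\ln(1+e^{Mx})$ with $M$ huge behaves like different analytic
functions on different intervals.

Below, $C$ denotes positive constants that may change from one
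occurrence to the next, $D(z,r)$ is an open disc, $|E|$ is the linear
measure of a set $E$, and $|a|$ is the maximum norm of a vector $a$.

\paragraph{2. Landen's transformation revisited.}
We first record the upper bound against which the lower bounds are
measured. The algorithm is classical (see \cite{Carlson}), and we only
need an error bound that is uniform at the singularity. Put
$k'=\sqrt{1-k^2}$, $a_0=1$, $b_0=k$, $c_0=k'$,
$t_0=\sqrt{1-\lambda^2}/\lambda$ and
\[
a_{j+1}=\frac{a_j+b_j}{2},\quad b_{j+1}=\sqrt{a_jb_j},\quad
c_{j+1}=\frac{a_j-b_j}{2},\quad t_{j+1}=\frac{t_j+\sqrt{t_j^2+c_j^2}}{2}.
\]

\begin{theo}\label{th:landen}
Let $\varkappa=k'/(4k)$. For $0<\lambda,k<1$ and $j\geq1$,
\begin{equation}\label{eq:landen}
G_j:=\frac{1}{a_j}\ln\frac{a_j+\sqrt{a_j^2+t_j^2}}{t_j}\quad\text{satisfies}\quad
0\leq\frac{G_j}{F(\lambda,k)}-1\leq2\varkappa^{2^{j+1}-2}.
\end{equation}
\end{theo}

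\rem\label{rm:landen} The function $G_j$ is the value of a program of
length $O(j)$ with one logarithm. For $k^2\geq1/2$ we have
$\varkappa\leq1/4$ and $F\leq\pi/(2k')$. The absolute error is then at
most $2\varkappa^{2^{j+1}-3}$, which is less than $4^{-2^j}$ for $j\geq2$.

\textbf{Proof.} We claim that
\[
F(\lambda,k)=\int\limits_{t_j}^{\infty}\frac{du}{\sqrt{(u^2+c_j^2)(u^2+a_j^2)}}.
\]
For $j=0$ substitute $u=\sqrt{1-t^2}/t$ in (\ref{eq:F}). The
substitution $u=v-c_j^2/(4v)$ leads from $j$ to $j+1$, because
$(v^2-c_j^2/4)^2+a_j^2v^2=(v^2+c_{j+1}^2)(v^2+a_{j+1}^2)$. Replacing
$c_j$ by zero in the integrand gives $G_j$, so
$F\leq G_j\leq F\sqrt{1+c_j^2/t_j^2}$. Finally, $t_j\geq t_1\geq k'/2$, and
$c_{j+1}=c_j^2/(4a_{j+1})\leq c_j^2/(4k)$ gives
$c_j\leq4k\varkappa^{2^j}$. Hence $c_j/t_j\leq2\varkappa^{2^j-1}$.~$\square$

\paragraph{3. Zeros and growth of elementary functions.}
From now on programs have one variable. A \emph{branch} of a program
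on a complex domain is a list of holomorphic functions obeying its
steps, with any determinations of roots and logarithms, such that the
arguments of reciprocals, roots and logarithms have no zeros. Each
step is expressed by a \emph{step equation}, for example $uw=1$,
$w^2=u$ or $e^w=u$. By the implicit function theorem these equations
locally define the graph of the branch. The values of logarithms and
the arguments of exponentials will be called \emph{exponents}.

By the chain rule, the derivative of an entry is an entry of a program
at most $C$ times longer, with the same exponents. In
Lemma~\ref{lm:count} we also allow any linear combination of earlier
entries as a single step. A holomorphic function is
\emph{$p$-valent} if it is constant or takes each value at most $p$
times, counted with multiplicity.

\begin{lemma}\label{lm:count}
Let $m\leq N$ and $p=2^{C(N+m^2)}$ with a suitable absolute constant $C$.
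Consider equations in $w\in\mathbb{C}^N$ which are polynomials of degree at most
two in the real and imaginary parts of $w_1,\ldots,w_N$ and of $m$
exponentials $e^{w_j}$. Count only the solutions for which each of
the $m$ corresponding numbers $\Im w_j$ lies in a prescribed open
interval of length $\pi$.

\emph{a)} A system of $2N$ real equations has at most $p$
non-degenerate solutions.

\emph{b)} A system of $N$ holomorphic equations has at most $p$
isolated solutions.

\emph{c)} Take a branch of a program of length $N$ with at most $m$
exponents. If the imaginary part of each exponent varies by at most
$2$ on the domain, then all entries are $p$-valent.
\end{lemma}

\textbf{Proof.} Khovanskii's theorem \cite[\S1.4]{Kh1} concerns $l$
real equations in $l$ unknowns. They are polynomials of degrees $d_i$
in the unknowns, in $\mu$ exponentials of linear forms, and in the
sines and cosines of $\nu$ linear forms. In the region where the
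latter forms are less than $\pi/2$ in modulus, the number of
non-degenerate solutions is at most
\[
d_1\cdots d_l\Big(\sum d_i+\nu+1\Big)^{\mu+\nu}2^{\nu+(\mu+\nu)(\mu+\nu-1)/2}.
\]
After a translation of the unknowns this applies with $l=2N$,
$d_i\leq4$ and $\mu=\nu=m$. Since $2m\log_2(9N+1)\leq m^2+CN$, we get a).

A holomorphic map $\mathbb{C}^N\to\mathbb{C}^N$ is open near an isolated zero. By
Sard's theorem, a generic small change of the right-hand sides
therefore produces a non-degenerate solution near each of any finite
set of isolated solutions. This gives b).

For c), add the equation $w_j=c$ to the step equations and apply b).
Multiplicities are accounted for by passing to nearby values of
$c$.~$\square$

The next lemma collects standard properties of multivalent functions
(compare \cite{Hayman,RY}) in a crude form.

\begin{lemma}\label{lm:valent}
Let $p\geq2$, let $\varphi\not\equiv0$ be $p$-valent in the unit disc, and
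put $\|\varphi\|=\max_{|z|\leq3/4}|\varphi(z)|$.

\emph{a)} If $D(z,d)$ lies in the unit disc and contains no zero of
$\varphi$, then $|\varphi'(z)/\varphi(z)|\leq Cp/d$.

\emph{b)} If $|z|\leq3/4$, $d\leq1$ and $z$ is at distance at least $d$
from the zeros, then $\|\varphi\|\leq e^{Cp^2}d^{-p}|\varphi(z)|$. If $E$
is a measurable subset of a line segment in $|z|\leq3/4$, then
$\|\varphi\|\leq e^{Cp^2}|E|^{-p}\sup_E|\varphi|$.

\emph{c)} $\|\varphi\|\leq e^{Cp^2}\max_{0\leq i\leq p}|\varphi^{(i)}(0)|$.
\end{lemma}

\textbf{Proof.} By Bloch's theorem the image of $D(z,d)$ under
$\ln\varphi$ contains a disc of radius $d|\varphi'(z)/\varphi(z)|/C$. If
this radius exceeded $\pi p$, then $\varphi$ would take some value
$p+1$ times. This proves a).

Write $\varphi=\Pi\psi$, where $\Pi$ is monic of degree at most $p$ and has
the same zeros as $\varphi$. Some circle $|z|=t$ with $3/4\leq t\leq7/8$ is
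at distance at least $1/(32p)$ from the zeros. On this circle, and hence
inside it, $|\psi'/\psi|\leq Cp^2$ by a). So any two values of $|\psi|$ in
$|z|\leq3/4$ have ratio at most $e^{Cp^2}$. This gives the first
claim of b). The second follows with $d=|E|/(4p)$.

For c), express the leading coefficient $1$ of $\Pi=\varphi/\psi$ through the
Taylor coefficients of $\varphi$ and $1/\psi$. Cauchy's inequalities give
$1\leq e^{Cp^2}|\psi(0)|^{-1}\max_{i\leq p}|\varphi^{(i)}(0)|$, while
$\|\varphi\|\leq e^{Cp^2}|\psi(0)|$.~$\square$

\begin{lemma}\label{lm:interp}
Let $\psi$ be holomorphic with $|\psi|\leq1$ in the unit disc, and let
$|\psi|\leq\eps\leq1$ on a set $E\subset[-1/8,1/8]$ of measure $\eta>0$.
Then $|\psi|\leq36\sqrt{\eps}/\eta$ on $D(x_1,\eta/36)$ for some $x_1\in E$.
\end{lemma}

\textbf{Proof.} We may assume $\eps>0$. Put $r=\eta/36$ and $\theta=3r$. Some
interval of length $r$ contains a part of $E$ of measure at least
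$\eta r$. In this part choose $x_1$, and choose $t_1<\cdots<t_N$ with
$t_{i+1}-t_i\geq\eta r/N$. On $D(x_1,r)$ the Lagrange polynomial of $\psi$
with these nodes is bounded by
\[
\eps\,(2N/\eta)^{N-1}\sum_{i=1}^N\frac{1}{(i-1)!(N-i)!}\leq\eps\,(12/\eta)^N=\eps\theta^{-N}.
\]
By Hermite's formula the interpolation error is at most $2\theta^N$.
Take the least $N\geq1$ with $\theta^N\leq\sqrt\eps$.~$\square$

\paragraph{4. First lower bound.}
In this section we treat programs without exponentials. We use
iterated commutators of loops, as in V.I.\,Arnold's proof of Abel's
theorem and in topological Galois theory \cite{Alekseev,Kh2}. The new
point is that a small error stays small along these loops.

The function $f(x)=K(\sqrt{x})$ satisfies Legendre's equation
\begin{equation}\label{eq:Legendre}
\mathcal{L}f:=4x(1-x)f''+4(1-2x)f'-f=0.
\end{equation}
For $x_0\in(0,1)$ let $\alpha_0$ and $\beta_0$ be the positively oriented
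circles through $x_0$ with centres $0$ and $1$. Define loops based
at $x_0$ by
\[
\alpha_{j+1}=\alpha_j\beta_j\alpha_j^{-1}\beta_j^{-1},\qquad
\beta_{j+1}=\alpha_j\beta_j^{-1}\alpha_j^{-1}\beta_j.
\]
Thus $\alpha_n$ is a succession of $4^n$ circles.

\begin{lemma}\label{lm:loops}
\emph{a)} If a branch of a program of length $n$ can be continued
along $\alpha_n$, then it returns to its initial germ.

\emph{b)} For $n\geq1$, continuation along $\alpha_n$ changes the value
$f(x_0)$ by at least $\pi/2$.
\end{lemma}

\textbf{Proof.} a) We show by induction that $\alpha_j^{\pm1}$ and
$\beta_j^{\pm1}$ restore the first $j$ entries of any branch that can be
continued along them. A loop of level $j+1$ consists of four loops of
level $j$, each of which restores these entries. Along them the
argument of step $j+1$ describes two closed curves, each once in
either direction. So the total winding number of a non-vanishing
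argument is zero, and entry $j+1$ is restored too.

b) Put $f^*(x)=iK(\sqrt{1-x})$. The loop $\alpha_0$ fixes $f$ and sends $f^*$
to $f^*+2f$. The loop $\beta_0$ fixes $f^*$ and sends $f$ to $f-2f^*$. It
is classical that these two substitutions generate a free group. Its
elements have determinant $1$ and are congruent to the identity modulo
$2$, so only the powers of $\alpha_0$ fix $f$.

If $\alpha_j,\beta_j$ freely generate a subgroup, then $\alpha_{j+1},\beta_{j+1}$ do
not commute, so they freely generate a subgroup as well. Hence $\alpha_n$
is a non-trivial commutator, and it is not a power of $\alpha_0$. It
therefore changes $f$ by a non-zero integer combination of $f$ and
$f^*$. At $x_0$ the first of these is real, the second is imaginary, and both
have modulus at least $\pi/2$.~$\square$

\begin{theo}\label{th:sharp}
For every compact interval $J\subset(0,1)$ of positive length there is
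a constant $C$ with the following property. If $g$ is the value of a
program of length $n$ defined on $J$, with $m$ logarithms and no
exponentials, then
\begin{equation}\label{eq:sharp}
\sup_{x\in J}|K(\sqrt{x})-g(x)|\geq\exp\big(-2^{C(m+1)^3n}\big).
\end{equation}
\end{theo}

\rem The logarithms may be nested, and the number of square roots is
not restricted.

\textbf{Proof.} Let $\eps$ be the left-hand side of (\ref{eq:sharp}) and
assume $\eps\leq1$. Take $p=2^{C(n+m^2)}$ so that Lemma~\ref{lm:count}
applies to the program and to its extension computing $\mathcal{L}g$.
The letter $P$ will denote various quantities bounded by
$2^{C(m+1)^3n}$.

1. \emph{Size of the logarithms.} Start at $x_0\in J$ with the branch given by
the principal values, and suppose that it can be continued along an initial
part of $\alpha_n$. Consider an arc within one passage of a circle, on which
the imaginary part of each of the first $i$ logarithms varies by at most $1$. Let
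$\ln u$ be the next logarithm. Take the step equations preceding it,
the equation of the circle, and the equation $\Im(e^{-i\theta}u)=0$. For almost
every $\theta$ the solutions on the arc are non-degenerate, so by
Lemma~\ref{lm:count}a there are at most $p$ of them. Integrating over
$0<\theta<\pi$, we see that the total variation of $\Im\ln u$ on the arc is at most
$\pi p$. So the arc splits into at most $5p$ arcs with the same property
for $i+1$ logarithms. By induction, the imaginary parts of all
logarithms along the path are bounded in modulus by
\[
V=\pi+4^n(5p)^m.
\]

2. \emph{Singular points.} For each reciprocal, root or logarithm, with
argument $u$, form the system consisting of the preceding step equations and
$u=0$. Let $\Sigma$ be the set of first coordinates of the isolated
solutions of these systems at which all logarithms have imaginary parts
in $(-V-2,V+2)$. By Lemma~\ref{lm:count}b, $\#\Sigma\leq n(2V+4)^mp\leq P$.

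The distances from a point $\zeta$ to $\alpha_0$ and $\beta_0$ are
$\big||\zeta|-x_0\big|$ and $\big||\zeta-1|-(1-x_0)\big|$. Hence there are $d\geq1/P$ and a set
$J'\subset J$ with $|J'|\geq|J|/2$ such that for $x_0\in J'$ both circles are
at distance at least $d$ from $\Sigma$. We also take $d$ less than half
the distance from $J$ to $\{0,1\}$.

3. \emph{Continuation.} Let $z$ be at distance at least $d$ from $\Sigma$, and
take a germ of a branch at $z$ whose logarithms satisfy $|\Im w_j(z)|\leq V$.
We claim that it extends to $D(z,r)$, where $r=d(Cp)^{-m}\geq1/P$, with each
logarithm staying within $1$ of its value at $z$.

Suppose this holds for the first $j-1$ entries on a disc of radius at
most $d$. If step $j$ is a reciprocal, root or logarithm, its argument
$u$ has no zero in this disc, since such a zero would belong to $\Sigma$. So
entry $j$ extends to the same disc. If it is a logarithm, then $u$ is
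$p$-valent, and by Lemma~\ref{lm:valent}a it suffices to divide the radius
by $Cp$. This proves the claim.

Together with part 1, the claim shows that for $x_0\in J'$ the principal
branch at $x_0$ can be continued along the whole of $\alpha_n$. On the disc of
radius $r$ around each point of the path, its value $\tilde g$ and the
function $\mathcal{L}\tilde g$ are $p$-valent.

4. \emph{The base point.} Some interval of length $r/32$ contains a
part of $J'$ of measure at least $1/P$. Fix $x_*$ in this part. The
principal branches at the points of this part all extend to
$D(x_*,r/2)$. There are at most $2^n$ different ones, since each root
and each logarithm has at most two possible values at $x_*$ once the
earlier entries are given. So one branch, with value $\tilde g$, is the principal branch
at all points of a set $E\subset J'\cap[x_*-r/32,x_*+r/32]$ with $|E|\geq1/P$.

On $E$ we have $|\tilde g-f|\leq\eps$. By Lemma~\ref{lm:valent}b, $|\tilde g|\leq e^P$ on
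$D(x_*,3r/8)$. Lemma~\ref{lm:interp} now gives $x_0\in E$ such that
$|\tilde g-f|\leq e^P\sqrt\eps$ on $D(x_0,1/P)$. By Cauchy's inequalities, a
bound of the same form holds on a disc of half this radius for
$\tilde g'-f'$ and for $\mathcal{L}\tilde g=\mathcal{L}(\tilde g-f)$.

5. \emph{Propagation.} Mark points along $\alpha_n$ at intervals of arc
length $r/2$, starting from $x_0$. There are at most $P$ of them.
Apply Lemma~\ref{lm:valent}b to $\mathcal{L}\tilde g$ successively in the discs
of radius $r$ around these points. Each application costs a factor
$e^P$, so $|\mathcal{L}\tilde g|\leq e^P\sqrt\eps$ along the whole path.

The path has length at most $2\pi4^n$ and stays at a distance from $0$
and $1$ that is bounded below in terms of $J$. Gronwall's inequality, applied to the equation
$\mathcal{L}(\tilde g-f)=\mathcal{L}\tilde g$, gives $|\tilde g-f|\leq e^P\sqrt\eps$ at the end of the path.
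By Lemma~\ref{lm:loops}, $\tilde g$ has returned to its initial value, while
$f$ has changed by at least $\pi/2$. Hence $\pi/2\leq e^P\sqrt\eps$.~$\square$

\paragraph{5. Second lower bound.}
Fix polynomials $Q$ and $S$ with integer coefficients in the variables
$\kappa,x,f_0,\ldots,f_s$. For a parameter $\kappa\in\mathbb{C}$ write
$Q[f]=Q(\kappa,x,f,f',\ldots,f^{(s)})$, and define $S[f]$ in the same way. We assume
throughout this section that
\begin{equation}\label{eq:hyp}
\text{for no $\kappa\in\mathbb{C}$ is there an elementary germ $f$ with $Q[f]\equiv0$, $S[f]\not\equiv0$.}
\end{equation}
The role of $S$ is to exclude degenerate solutions, such as $f=0$ for a
linear equation.

We first treat a special class of programs and then reduce the general
case to it. A program is \emph{tame} on a disc if each of its steps is
one of the following:
\begin{itemize}
\item a constant, a product, or a linear combination of earlier entries;
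\item $1/u$ or $\ln u$, where $|u-1|\leq1/2$ on the disc;
\item $e^u$, where $|u|\leq1$ on the disc.
\end{itemize}
Constants, and hence entries, may still be arbitrarily large. The
program has \emph{height} at most $B$ if the coefficients of its linear
combinations are fractions whose numerators and common denominator are
at most $B$ in modulus. By Lemma~\ref{lm:count}c, the entries of a tame
program of length $N$ are $2^{CN^2}$-valent, whatever its height.

\begin{lemma}\label{lm:tame}
Let $B\geq2$ and $|\kappa|,|x_1|\leq B$. Let $g$ be the value of a tame
program of length $N$ and height at most $B$ on $D=D(x_1,1/B)$. Suppose
that $|g|\leq3B$ on $D$ and $|S[g](x_1)|\geq1/B$. Then
\[
\sup_D|Q[g]|\geq B^{-2^{CN^3}},
\]
where $C$ depends only on $Q$ and $S$.
\end{lemma}

\textbf{Proof.} We may assume that $B$ is an integer and that each step
$\ln u$ is preceded by the step $1/u$. By the chain rule the entries
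then satisfy a triangular system
\begin{equation}\label{eq:ode}
w_1'=1,\qquad w_j'=P_j(w_1,\ldots,w_j),
\end{equation}
where $P_j$ has rational coefficients and degree at most $2j$. Choose
$p=2^{CN^2}\geq s$ to be a valence bound for all tame programs that occur
below. Their lengths are at most $CN$.

For a polynomial $A$ in $\kappa$ and $w$, let $A^{[i]}$ be its $i$-th derivative
along (\ref{eq:ode}). We regard $Q[w_N]$ and $S[w_N]$ as such
polynomials. Call an entry \emph{marked} if it is $w_N$ or the argument
of a reciprocal, logarithm or exponential. Let $\mathcal{S}$ be the set of
$(\kappa,\omega)\in\mathbb{C}^{N+1}$ such that
\begin{itemize}
\item[(i)] $\omega$ satisfies the step equations of all products, linear
combinations and reciprocals;
\item[(ii)] $|u^{[i]}(\omega)|\leq3B^{i+1}i!$ for every marked entry $u$ and
$0\leq i\leq p$, and $|u(\omega)|\geq1/2$ for every argument $u$ of a reciprocal;
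\item[(iii)] $|\kappa|,|\omega_1|\leq B$ and $|S[w_N](\kappa,\omega)|\geq1/B$.
\end{itemize}
No equations are imposed for constants, logarithms or exponentials.
By Cauchy's inequalities $\mathcal{S}$ contains the point $(\kappa,w(x_1))$. Put
\[
\mu(\kappa,\omega)=\sum_{i=0}^{p}\big|Q[w_N]^{[i]}(\kappa,\omega)\big|^2.
\]
The main task is to show that $\inf_{\mathcal{S}}\mu>0$. Note that $\mathcal{S}$ need not be bounded.

1. \emph{A common disc.} For $(\kappa,\omega)\in\mathcal{S}$ let $w(z)$ be the solution of
(\ref{eq:ode}) with $w(0)=\omega$. By (i), its entries are obtained from
$w_1=\omega_1+z$ by constants, products, linear combinations and the steps
\begin{equation}\label{eq:free}
1/u,\qquad\omega_j+\ln\big(u/u(0)\big),\qquad\omega_je^{u-u(0)}.
\end{equation}
We claim that on some disc around $0$, independent of $(\kappa,\omega)$, they are
entries of a tame program of length at most $CN$, and the marked ones are
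uniformly bounded.

Suppose the first $j$ entries have the first property on such a disc.
They are then $p$-valent. If $u=w_j$ is marked, then (ii) and
Lemma~\ref{lm:valent}c bound it uniformly on a smaller disc. On a
still smaller disc, again independent of $(\kappa,\omega)$, we have
$|u-u(0)|\leq1/4$. There each step (\ref{eq:free}) with argument $u$
amounts to a few tame steps. The claim follows by induction. In
particular $Q[w_N]$ is $p$-valent on this disc.

2. \emph{Limits are elementary.} Suppose that $\inf_{\mathcal{S}}\mu=0$. Apply the
curve selection lemma \cite[Chapter~3]{BPR} after compactifying
$\mathbb{C}^{N+1}$. It gives a semi-algebraic curve $(\kappa(t),\omega(t))\in\mathcal{S}$ along which $\mu\to0$ as $t\to+0$. After a
substitution $t\mapsto t^l$, its coordinates are convergent Laurent
series in $t$ with finite principal parts. The same is then true of all Taylor
coefficients in $z$ of the solution $w(z,t)$.

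Let $\mathcal{E}$ be the ring of elementary germs holomorphic at $z=0$. We show
by induction that, as formal series, $w_j\in\mathcal{E}[[t]][1/t]$. This is clear
for constants, products and linear combinations. Let $u\in\mathcal{E}[[t]][1/t]$ be
marked. By part 1 each of its Taylor coefficients in $z$ is bounded as
$t\to+0$. So no negative powers of $t$ occur, and
\[
u=u_0(z)+tu_1(z)+\cdots,\qquad u_i\in\mathcal{E}.
\]
For the argument of a reciprocal or logarithm, (ii) gives $u_0(0)\neq0$.
Expanding (\ref{eq:free}) in powers of $t$ now shows that these entries also lie in
$\mathcal{E}[[t]][1/t]$.

In particular $w_N=g_0(z)+O(t)$ with $g_0\in\mathcal{E}$. By (iii), $\kappa(t)$ and
$\omega_1(t)$ have finite limits. Since $\mu\to0$, Lemma~\ref{lm:valent}c
shows that $Q[w_N]\to0$ uniformly near $z=0$. So $g_0$, as a function of
$x=\omega_1(0)+z$, satisfies $Q[g_0]\equiv0$ with the parameter $\kappa(0)$. By
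(iii), $S[g_0]\not\equiv0$. This contradicts (\ref{eq:hyp}).

3. \emph{Size of the infimum.} We use effective quantifier elimination
\cite[Theorem~14.16]{BPR}. Consider a formula with one free variable,
one block of $l$ existential quantifiers, and integer polynomials of
degree at most $d$ and coefficient bit size at most $\tau$. It is
equivalent to a quantifier-free formula whose polynomials have bit
size at most $\tau d^{Cl}$.

Apply this to the statement that $\mu\leq v$ at some point of $\mathcal{S}$, with
$v$ as the free variable. After clearing denominators we have
$l=2N+2$, $d\leq2^{CN^2}$ and $\tau\leq2^{CN^2}\ln B$. The positive number
$\inf_{\mathcal{S}}\mu$ is a boundary point of the resulting set, so it is a root of one of the
non-zero polynomials describing it. Cauchy's bound for roots gives
$\inf_{\mathcal{S}}\mu\geq B^{-2^{CN^3}}$. On the other hand,
$\mu(\kappa,w(x_1))\leq(p+1)\big(p!B^p\sup_D|Q[g]|\big)^2$.~$\square$

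To reduce an arbitrary program to a tame one, we shall treat its
rapidly varying exponentials as independent variables. Each entry is
then dominated by one monomial in these variables. This is in the
spirit of the logarithmic--exponential preparation theorems
\cite{LionRolin,BCN}, but we need explicit sizes and give a direct
proof.

Let $E_0\subset\mathbb{R}$ be measurable, let $r\leq n$, and let
$y(x)=(y_1(x),\ldots,y_r(x))$ be a measurable map from $E_0$ to
$(\mathbb{C}\setminus\{0\})^r$. Put $\xi(x)=\ln|y(x)|$ coordinatewise. Suppose that for some $L\geq1$
\begin{equation}\label{eq:spread}
\big|\{x\in E_0:\ c\leq a\cdot\xi(x)\leq c+1\}\big|\leq1/L
\quad\text{for all }c\in\mathbb{R},\ a\in\mathbb{Z}^r,\ 0<|a|\leq L.
\end{equation}
A \emph{box} with \emph{base} $E$ and \emph{margin} $R$ is a domain
\[
\Omega=D(x_0,\rho)\times\big\{y:\ \ln|y|\in\mathrm{conv}\,\xi(E)+(-R,R)^r\big\},
\]
where $x_0$ is real, $\rho\leq1$ and $E\subset E_0\cap D(x_0,\rho/8)$. It has
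\emph{size} $B$ if $|E|\geq1/B$. The case $r=0$ is allowed.

\begin{lemma}\label{lm:monomial}
There is an absolute constant $C_1$ with the following property. Let
$p,n\geq2$, $B\geq\max(p,n)$, $B'=B^{C_1n}$, $R\geq B'$ and $L\geq RB'$. Let
$W\not\equiv0$ be holomorphic on a box $\Omega$ of size $B$, base $E$ and margin $R$.
Suppose that, with the other variables fixed, $W$ is $p$-valent in $x$,
and is $p$-valent in each $\ln y_i$ on every disc of radius $1/B$ within
the box.

\emph{a)} There is a box $\Omega'\subset\Omega$ of size $B'$ and margin $R/2$, with base
contained in $E$, on which
\begin{equation}\label{eq:monomial}
W=cy^a\big(\varphi(x)+\theta(x,y)\big),\qquad|\varphi-1|\leq1/4,\qquad|\theta|\leq e^{-R/2}.
\end{equation}
Here $c\neq0$, $a\in\mathbb{Z}^r$, $|a|\leq B'$, and $a_i=0$ if $W$ does not depend on $y_i$.

\emph{b)} If $|W(x,y(x))|\leq M$ for $x\in E$, then $\Omega'$ can be chosen so that on it
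\[
|W|\leq3M,\qquad|W(x,y)-W(x,\tilde y)|\leq6Me^{-R/2}.
\]
\end{lemma}

\textbf{Proof.} The constants $C$ in this proof do not depend on $C_1$.
Expand $W=\sum_ac_a(x)y^a$ in a Laurent series. Let $\|\cdot\|$ be the maximum
over $|x-x_0|\leq3\rho/4$, and let $\mathcal{M}(\xi)$ be the maximum of
$\|W(\cdot,y)\|$ over $\ln|y|=\xi$. Below, $\xi$ ranges over
$\mathrm{conv}\,\xi(E)+(-R/2,R/2)^r$, and $\mathbf{e}_i$ are the coordinate vectors.

1. \emph{Only low powers matter.} Apply Lemma~\ref{lm:valent}b in the
variable $\ln y_i$, with a vertical segment as the set $E$. It shows that a shift of
the argument of $\mathcal{M}$ by at most $1/(2B)$ along $\mathbf{e}_i$ multiplies $\mathcal{M}$ by at most
$e^{Cp^2}$. Iterating, we get $\mathcal{M}(\xi\pm R\mathbf{e}_i/4)\leq e^{PR/4}\mathcal{M}(\xi)$ with an
integer $P$, $16\leq P\leq Cp^2B$. Cauchy's inequalities at the shifted
point give
\[
\|c_a\|e^{a\cdot\xi}\leq e^{(P-|a|)R/4}\mathcal{M}(\xi).
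\]
So the terms with $|a|>2P$ contribute at most
$\sum_{j>2P}(2j+1)^re^{-jR/8}\mathcal{M}(\xi)\leq e^{-R}\mathcal{M}(\xi)$ in total. The number of
remaining terms is $A=(4P+1)^r\leq B^{Cn}$, and
\[
\mathcal{M}(\xi)\leq2A\max_{|a|\leq2P}\|c_a\|e^{a\cdot\xi}.
\]

2. \emph{One term dominates.} For $|a|\leq2P$ and $c_a\not\equiv0$ put
$\ell_a(\xi)=\ln\|c_a\|+a\cdot\xi$. Let $R_1=5nPR$. Remove from $E$ the points at
which two of the numbers $\ell_a(\xi(x))$ differ by at most $R_1$. By
(\ref{eq:spread}) the measure removed is at most
$A^2(2R_1+1)/L\leq1/(2B)$. Hence on a set $E_1\subset E$ with $|E_1|\geq1/(2AB)$ one
fixed $\ell_a$ exceeds all the others by $R_1$. The $\ell_a$ are affine, so it
exceeds them by $R$ on $\mathrm{conv}\,\xi(E_1)+(-R/2,R/2)^r$. For $\ln|y|$ in this set,
\[
\|y^{-a}W(\cdot,y)-c_a\|\leq3Ae^{-R}\|c_a\|.
\]
Fix one such point $y_*$ and put $\phi(x)=y_*^{-a}W(x,y_*)$. Then $\phi$ is
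$p$-valent, $\|c_a\|\leq2\|\phi\|$, and
$\|y^{-a}W(\cdot,y)-\phi\|\leq12Ae^{-R}\|\phi\|$.

3. \emph{Localization in $x$.} Put $d=|E_1|/(4p)$. At least half of $E_1$
is at distance $d$ or more from the zeros of $\phi$. For any point $x'$ of this
half, Lemma~\ref{lm:valent}a,b gives
\[
|\phi(x)/\phi(x')-1|\leq1/4\ \text{ on }D(x',\rho'),\qquad
\|\phi\|\leq e^{Cp^2}d^{-p}|\phi(x')|,
\]
where $\rho'=d/(Cp)$. By the pigeonhole principle we can choose $x'$ so that
$E'=E_1\cap D(x',\rho'/8)$ has measure at least $B^{-Cn}$. Take the box with
disc $D(x',\rho')$ and base $E'$, and put $c=\phi(x')$, $\varphi=\phi/c$. Then
$|\theta|\leq12Ae^{-R}e^{Cp^2}d^{-p}$. This is at most $e^{-R/2}$ when $C_1$ is
large, which proves a).

4. \emph{The bounded case.} Under the hypothesis of b), formula
(\ref{eq:monomial}) gives $|cy(x)^a|\leq2M$ on $E'$. If $a=0$, then
b) follows at once. If $a\neq0$, remove from $E'$ the points where
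$|cy(x)^a|\geq2Me^{-R_1}$. By (\ref{eq:spread}) their measure is at most
$(R_1+1)/L\leq|E'|/2$. On the box with the remaining base we have
$|cy^a|\leq2Me^{-R}$, and b) follows again.~$\square$

\begin{lemma}\label{lm:freeze}
There is an absolute constant $C$ with the following property. Let
$n\geq2$ and $T_0\geq2^{Cn^2}$. Let a program of length $n$ with value $g$ be
defined on a measurable set $E\subset[-T_0,T_0]$ with $|E|\geq1/T_0$. Suppose that
$|g|$ and the frequency are at most $T_0$ on $E$. Then there exist
\begin{itemize}
\item a number $B$ with $T_0\leq B\leq T_0^{2^{Cn^3}}$;
\item a disc $D=D(x_0,\rho)$ with real centre, lying within distance $1/T_0$ of $E$;
\item a set $E'\subset E\cap D(x_0,\rho/8)$ with $|E'|\geq1/B$;
\item a tame program on $D$ of length at most $Cn$ and height at most $B$,
\end{itemize}
such that the value $\tilde g$ of this program satisfies $|\tilde g|\leq3T_0$ on $D$
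and $|\tilde g-g|\leq e^{-B}$ on $E'$.
\end{lemma}

\textbf{Proof.} Replace each $\sqrt u$ by $\exp(\frac12\ln u)$ and let $n$ denote
the new length. Let $h=(h_1,\ldots,h_m)$ be the arguments of the exponential
steps, in their order. By the pigeonhole principle, each $\Im h_j$
varies by at most $1$ on some subset of $E$ of measure at least $1/T_1$, where
$T_1=T_0^{Cn}$. We work within this subset. Put $T_{i+1}=T_i^b$, where
$b=n^{C_2n}$ and $C_2$ is a large absolute constant.

1. \emph{A gap between slow and fast combinations.} Suppose we have $i-1$
linearly independent vectors $\nu_l\in\mathbb{Z}^m$ with $|\nu_l|\leq T_i$, and a set of
measure at least $1/T_i$ on which each $\nu_l\cdot\Re h$ varies by at most $1$.
This holds trivially for $i=1$. Look for a vector $\nu\in\mathbb{Z}^m$ outside their span, with
$|\nu|\leq T_{i+1}$, such that $\nu\cdot\Re h$ varies by at most $1$ on a subset of
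measure at least $1/T_{i+1}$. If there is one, add it to the list and pass to
that subset. The process stops at some $i\leq m+1$. Let $T=T_i$, let $E_0$ be
the final set, and let $\Lambda\subset\mathbb{Q}^m$ be the span of the $\nu_l$.

Call an index $j$ \emph{fast} if
$\mathbf{e}_j\notin\Lambda+\mathrm{span}(\mathbf{e}_1,\ldots,\mathbf{e}_{j-1})$, and \emph{slow} otherwise. The
vectors $\nu_l$ and the $\mathbf{e}_j$ with fast $j$ form a basis of $\mathbb{Q}^m$. Let $q$ be
the modulus of its determinant. By Cramer's rule, for slow $j$,
\[
\tilde h_j:=h_j-\frac1q\sum_{i<j,\ i\text{ fast}}a_{ji}h_i=\frac1q\sum_lb_{jl}\,\nu_l\cdot h,
\]
where $q,a_{ji},b_{jl}$ are integers of modulus at most $m!\,T^m\leq T^{2n}$. Hence
$\tilde h_j$ varies by at most $T^{Cn}$ on $E_0$.

For fast $i$ put $y_i(x)=\exp(h_i(x)/q)$. A non-zero vector supported on
the fast indices does not belong to $\Lambda$. Since the process has stopped,
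(\ref{eq:spread}) holds with $L=T^b/q$.

2. \emph{The initial box.} By the pigeonhole principle there is a
subset of $E_0$ of measure at least $1/B_0$, where $B_0=T^{Cn^2}\geq T^{2n}$, with
two properties. On it, $|\tilde h_j-\gamma_j|\leq1/3$ for all slow $j$ and suitable
constants $\gamma_j$. It lies in $D(x_0,1/(8T_0))$ for one of its points $x_0$. Put
\[
B_{j+1}=B_j^{3C_1n},\qquad B=B_{n+1},\qquad R_0=2^{n+3}B^2.
\]
Start with the box that has this subset as base, the disc $D(x_0,1/T_0)$ and margin $R_0$.

If $C_2$ is large, then $L\geq R_0B$. So the numerical hypotheses of
Lemma~\ref{lm:monomial} hold in $n+1$ successive applications, with
sizes $B_0,\ldots,B_n$ and margins at least $8B^2$. We also have
$B\leq T^b\leq T_1^{b^{n+1}}\leq T_0^{2^{Cn^3}}$.

3. \emph{Extension of the entries.} We construct holomorphic functions
$W_1,\ldots,W_n$ on a decreasing sequence of boxes, such that
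$W_j(x,y(x))=w_j(x)$ on the base. Each of them will depend only on those
$y_i$ whose exponential steps have already occurred. Let $H_i$ denote the
extension of $h_i$. The variable, constants, sums and products extend in the
obvious way. The other steps are treated as follows.

If $i$ is fast, extend $e^{h_i}$ as $y_i^q$.

If $j$ is slow, put $Z=H_j-q^{-1}\sum_ia_{ji}H_i-\gamma_j$. Then $|Z(x,y(x))|\leq1/3$ on
the base. Either $Z\equiv0$, or Lemma~\ref{lm:monomial}b gives a smaller box on which
$|Z|\leq1$. Extend $e^{h_j}$ as $e^{\gamma_j}e^Z\prod_iy_i^{a_{ji}}$.

For a step $1/u$ or $\ln u$, the extension of $u$ does not vanish
identically, because the program is defined on $E$. By
Lemma~\ref{lm:monomial}a it equals $cy^aY$ on a smaller box, with
$|Y-1|\leq1/2$. Extend $1/u$ as $c^{-1}y^{-a}Y^{-1}$. For the logarithm, we have on the base
\[
\ln u=\ln c+q^{-1}\sum_ia_ih_i+\ln Y+2\pi\sqrt{-1}\,\ell(x),\qquad\ell(x)\in\mathbb{Z}.
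\]
Each $\Im h_i$ varies by at most $1$, so $\ell$ takes at most $n|a|+3$ values.
Pass to a part of the base on which $\ell$ is constant. If the size was $B_j$ before
this step, it is now at most $B_{j+1}$. Extend $\ln u$ by the
displayed formula, with $H_i$ in place of $h_i$. Only earlier entries occur in it, by
the last assertion of Lemma~\ref{lm:monomial}a.

It remains to check the valence hypothesis of
Lemma~\ref{lm:monomial}. Every function above is obtained by at most $Cn$ tame
steps from $x$ and from monomials $y^a$, with $|a|$ not exceeding the current size $B_j$.
For fixed $y$ it is therefore an entry of a tame program in $x$. On a disc of
radius $1/B_j$ in the variable $\ln y_i$, each monomial is a constant
times the exponential of a function bounded by $1$. So the same is true in that
variable. The hypothesis thus holds with $p=2^{Cn^2}\leq T_0$.

4. \emph{Freezing.} Apply Lemma~\ref{lm:monomial}b to $W_n$ with $M=T_0$,
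unless $W_n\equiv0$. Let $D$ and $E'$ be the disc and the base of the final box. Fix a
point $y_*$ of its second factor and put $\tilde g(x)=W_n(x,y_*)$. This is the
value of a tame program of length at most $Cn$. Its linear combinations
have denominator $q$ and numerators at most $B$. We have $|\tilde g|\leq3T_0$ on
$D$, and for $x\in E'$
\[
|\tilde g(x)-g(x)|=|W_n(x,y_*)-W_n(x,y(x))|\leq6T_0e^{-4B^2}\leq e^{-B}.\quad\square
\]

We can now prove the general lower bound.

\begin{theo}\label{th:general}
Under assumption \emph{(\ref{eq:hyp})} there is a constant $C=C(Q,S)$ with
the following property. Let $H\geq2$ and $|\kappa|\leq H$, and let $E\subset[-H,H]$ be
measurable with $|E|\geq1/H$. Let $f$ be a solution of $Q[f]=0$ that is
holomorphic and bounded by $H$ within distance $1/H$ of $E$, with
$|S[f]|\geq1/H$ on $E$. If $g$ is the value of a program of length $n$
that is defined on $E$ and has frequency at most $H$ there, then
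\begin{equation}\label{eq:general}
\sup_E|f-g|\geq H^{-2^{Cn^3}}.
\end{equation}
\end{theo}

\rem The frequency enters (\ref{eq:general}) only polynomially. For
real formulas without sines and cosines, the bound is the same whatever
the constants and the arguments of the exponentials may be.

\rem The theorem also covers algorithms with comparisons. An algorithm
with $n$ steps follows one of at most $2^n$ paths. So it follows a single
path on a subset of $E$ of measure at least $2^{-n}/H$, and replacing $H$ by $2^nH$
only changes $C$.

\textbf{Proof.} Let $\eps=\sup_E|f-g|$, and assume $\eps\leq1$ and $n\geq2$. Apply
Lemma~\ref{lm:freeze} with $T_0=2^{C_3n^3}H$, where $C_3$ will be chosen
later. On $D$ we have $|\tilde g-f|\leq4T_0$, and on $E'$ we have
$|\tilde g-f|\leq\eps_1:=\eps+e^{-B}$. Lemma~\ref{lm:interp} gives $x_1\in E'$ such that
$|\tilde g-f|\leq B^C\sqrt{\eps_1}$ on $D(x_1,1/(36B))$. By Cauchy's inequalities, on
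$D(x_1,1/(72B))$,
\[
|Q[\tilde g]|\leq B^C\sqrt{\eps_1},\qquad|S[\tilde g]-S[f]|\leq B^C\sqrt{\eps_1}.
\]
Either the right-hand side exceeds $1/B$, or
$|S[\tilde g](x_1)|\geq1/H-1/B\geq1/B$. In the second case Lemma~\ref{lm:tame} applies,
with $72B$ in place of $B$. In both cases
\[
\eps+e^{-B}\geq B^{-2^{C_4n^3}},
\]
where $C_4$ does not depend on $C_3$. Since $B\geq2^{C_3n^3}$, we can choose $C_3$ so
that $e^{-B}$ is at most half of the right-hand side. Finally,
$B\leq T_0^{2^{Cn^3}}$ and $T_0\leq H^{1+C_3n^3}$, which gives (\ref{eq:general}).~$\square$

\paragraph{6. Consequences and examples.}
Table~1 lists some equations that satisfy (\ref{eq:hyp}). In each case
this is a classical theorem of Liouville's theory (see \cite{Ritt,Kh2}).
For each of these functions, on any interval of analyticity, every program of
length $n$ and bounded frequency has error at least $\exp(-2^{Cn^3})$.

\[
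\begin{array}{|c|c|c|}
\hline
f(x)&Q[f]&S[f]\\
\hline
F(x,k),\ \kappa=k^2&(1-x^2)(1-\kappa x^2)f'^2-1&\kappa(1-\kappa)\\
K(\sqrt{x})&4x(1-x)f''+4(1-2x)f'-f&f\\
\mathrm{erf}\,x&f''+2xf'&f'\\
\mathrm{li}\,x&xf''+f'^2&f'\\
J_0(x)&xf''+f'+xf&f\\
\hline
\end{array}
\]
\textbf{Table~1.} \textsl{Functions covered by
Theorem~\ref{th:general}. The condition $S[f]\not\equiv0$ removes the elementary
solutions of $Q[f]=0$.}

\bigskip

\begin{cor}
Inequalities \emph{(\ref{eq:main1})} and \emph{(\ref{eq:main2})} hold for
all large $n$. The right-hand inequalities hold for every non-empty
open subset $U$ of the unit square.
\end{cor}

\textbf{Proof.} The left-hand inequalities follow from
Remark~\ref{rm:landen}. For the right-hand side of (\ref{eq:main2}),
fix $k$ and apply Theorem~\ref{th:general}, with the first line of
Table~1, on a segment contained in $U$.

For the right-hand side of (\ref{eq:main1}), note that $F/K$ is continuous and increases from $0$ to $1$ with
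$\lambda$. So $U$ contains an arc of a curve $\lambda=\mathrm{sn}(\gamma K(k),k)$ with a
dyadic fraction $\gamma\in(0,1)$. On this curve $F=\gamma K$. Start from
$\mathrm{sn}(K/2,k)=(1+k')^{-1/2}$ and use the half-argument and addition formulas. They
express $\lambda$ through $x=k^2$ by a fixed number of arithmetic operations
and square roots. A program approximating $F$ on $U$ therefore yields a
program approximating $K(\sqrt x)$ on an interval, with $C$ more steps and the same number of
logarithms. Apply Theorem~\ref{th:sharp}.~$\square$

The explicit dependence on $H$ in (\ref{eq:general}) also limits the
order of asymptotic approximations at the singular point.

\begin{cor}
Let $g$ be the value of a program of length $n$ and bounded frequency.
Suppose that $F-g=O\big((1-k)^N\big)$ as $(\lambda,k)\to(1,1)$ along the curve
$\lambda=(1+k')^{-1/2}$. Then $N\leq2^{Cn^3}$, where $C$ is an absolute constant.
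\end{cor}

\textbf{Proof.} On this curve $K=2F$. Apply Theorem~\ref{th:general}
to $K(\sqrt x)$ with $E=[1-2\delta,1-\delta]$ and $H=2/\delta$, and let $\delta\to0$.~$\square$

For comparison, the order of the expansions of \cite{KS} grows linearly with the
number of terms, and by Remark~\ref{rm:landen} the order $2^{cn}$ is attained.

We have not closed the gap between $n$ and $n^3$ in (\ref{eq:main2}).
The cube arises as the product of the exponent $n^2$ in Khovanskii's
bound and the number $O(n)$ of eliminated variables. For the last three
functions in Table~1 we know no approximations that converge doubly
exponentially, so there (\ref{eq:general}) may be far from sharp.

\end{document}
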